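\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\large\bf The $K$-condition and birational superrigidity of\\
non-singular fibrations into Fano complete intersections
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}\small
We prove Pukhlikov's conjecture on the $K$-condition, and its
converse, for every non-singular complete intersection $V\subset
S\times\PP^{M+k}$ fibred over $S$ into Fano varieties of index 1,
provided that the degrees of the equations are large in terms of
$\dim S$ and $k$. The base is an arbitrary non-singular projective
variety. No condition of general position is imposed, and the
fibres may be as singular as cones. Over a projective space it is
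enough that the fibres have large dimension. This gives an exact
analogue of Sarkisov's theorem for these fibre spaces.

Bibliography: 19 items.
\end{quote}

AMS classification: 14E05, 14E07, 14E30

Key words: Mori fibre space, birational rigidity, $K$-condition,
maximal singularity, multiplier ideal.

\section*{Introduction}

{\bf 0.1. The main results.} We work over ${\mathbb C}$. Take integers
$2\leqslant d_1\leqslant\dots\leqslant d_k$ and put
$M=d_1+\dots+d_k-k$, $\PP=\PP^{M+k}$. Let $S$ be a non-singular
projective variety of dimension $m\geqslant 1$, with divisors
$L_1,\dots,L_k$. Consider a subscheme
$$
V=\{f_1=\dots=f_k=0\}\subset S\times\PP,\qquad
f_i\in H^0({\cal O}_S(L_i)\boxtimes{\cal O}_{\PP}(d_i)).
$$
{\it The only assumption on the sections $f_i$ is that $V$ is
non-singular of codimension $k$.} Write $\pi\colon V\to S$ for the
projection, $H$ for the hyperplane class of $\PP$, and
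$L=L_1+\dots+L_k$. Pull back symbols are often omitted. For large
$M$ the morphism $\pi$ is a Fano-Mori fibre space (Lemma 1.1), and
$$
K_V=-H+\pi^*(K_S+L).
$$

A {\it Mori fibre space} $V'/S'$ has a terminal ${\mathbb Q}$-factorial
total space, and its base may be a point. A birational map
$\chi\colon V\dashrightarrow V'$ onto the total space of a fibration
$\pi'\colon V'\to S'$ is {\it fibre-wise} if
$\pi'\circ\chi=\beta\circ\pi$ for some rational map $\beta\colon
S\dashrightarrow S'$. We call $V/S$ {\it birationally superrigid} if
every birational map onto a Mori fibre space is fibre-wise, with
$\beta$ birational, and is an isomorphism of the generic fibres.

{\bf Definition 0.1.} The fibre space $V/S$ satisfies the
$K$-{\it condition} if $Y$ is pseudoeffective whenever
$|-nK_V+\pi^*Y|$, $n\geqslant 1$, contains a mobile linear system.

In \cite{P21} the same is required of all effective divisors, which
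is a stronger condition. Conjecture 0.1 of that paper predicts that
a Fano-Mori fibre space with a superrigid general fibre is
superrigid as soon as the $K$-condition holds, and that all its
birational maps onto rationally connected fibre spaces are
fibre-wise.

{\bf Theorem 0.1.} {\it For all $m$ and $k$ there is a number
$d(m,k)$ such that for $d_1\geqslant d(m,k)$ every variety $V$ as
above has the following properties.

{\rm (i)} The fibre space $V/S$ is birationally superrigid if and
only if it satisfies the $K$-condition.

{\rm (ii)} The $K$-condition holds if $K_S+L$ is big, and fails if
$K_S+L$ is not pseudoeffective.

{\rm (iii)} Under the $K$-condition, every birational map of $V$
onto the total space of a fibration with uniruled general fibre is
fibre-wise.}

The number $d(m,k)$ depends neither on $S$ nor on the $L_i$. For
hypersurfaces, $k=1$, the assumption says only that $M$ is large in
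terms of $\dim S$. Over a projective space, equations of small
degree are allowed as well.

{\bf Theorem 0.2.} {\it Let $S=\PP^m$, let $L_i$ have degree
$l_i\geqslant 1$, and put $l=l_1+\dots+l_k$. There is an effective
bound $M(m,k)=O((m+k)^2\log(m+k))$ such that for $M\geqslant
M(m,k)$ the claims {\rm (i)--(iii)} hold for all degrees
$d_i\geqslant 2$. In particular, $V/\PP^m$ is birationally
superrigid if $l\geqslant m+2$, and also if $l=m+1$ and $m>k$. It
is not superrigid if $l\leqslant m$.}

{\bf Example 0.1.} For $k=2$ these are the varieties of
\cite[Example 0.1]{P21}. Superrigidity is shown there for a general
member, under the inequality
$l_1(1-1/d_1)+l_2(1-1/d_2)\geqslant m+1$. For $m\geqslant 3$ and
$M\geqslant M(m,2)$, Theorem 0.2 decides the question for every
non-singular member: it is superrigid precisely when
$l_1+l_2\geqslant m+1$.

{\bf Example 0.2.} Let $a_0,\dots,a_{M+1}$ be binary forms of degree
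$l\geqslant 3$ whose product has no multiple roots. The hypersurface
$\sum a_ix_i^{M+1}=0$ in $\PP^1\times\PP^{M+1}$ is non-singular, so
it is superrigid for large $M$. All its singular fibres are cones.

{\bf Remark 0.1.} We do not settle the conjecture of \cite{P21} for
arbitrary fibre spaces. Our ambient projective bundle is trivial and
our total space is non-singular. Also, \cite{P21} allows bases of
dimension about $\frac12M^2$ for general varieties, and that range
is not covered here.\vspace{0.3cm}

{\bf 0.2. The method.} The approach of \cite{P15,P21} needs the
global log canonical threshold of every fibre to be 1. This fails
for the varieties above, so we do not try to exclude all maximal
singularities. Instead we bound the amount by which they can violate
canonicity. Over a prime divisor $T$ on a modification of $S$, the
violation is at most
$$
\lfloor\eps(y_T+1)\rfloor+\eps a_T .
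$$
Here $y_T$ measures the vertical part of the self-intersection of
the linear system, $a_T$ is the discrepancy of $T$, and $\eps$ can
be made small by taking $M$ large. The error terms are then absorbed
into a boundary on the base, and the minimal model program reduces
the problem to one family of curves. In the borderline case the
error vanishes on these curves, because of the integral part. This
is why the criterion is exact.\vspace{0.3cm}

{\bf 0.3. The structure of the paper.} In \S 1 both theorems are
reduced to the pseudoeffectivity of one adjoint class. The local
bound is proved in \S 2. In \S 3 we study curves on the base and
finish the proofs.\vspace{0.3cm}

{\bf 0.4. Historical remarks.} The method of maximal singularities
originates in \cite{IM}. The model for results on fibre spaces is
Sarkisov's theorem \cite{Sar}, which applies to every standard conic
bundle with a large enough discriminant. Pencils of Fano
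hypersurfaces and complete intersections were studied in
\cite{P00,P06}. Bases of higher dimension were treated in
\cite{P15,P21}, and for fibres of large codimension in \cite{P24}.
All these papers impose regularity conditions on the fibres. We take
from them the splitting of the self-intersection into horizontal and
vertical parts, the counting of multiplicities, and the
modifications of the base.

For Fano varieties themselves, Zhuang \cite{Zh} removed the
regularity conditions when $M\geqslant 10k$. He compared a polynomial
upper bound for a colength, given by Nadel vanishing, with an
exponential lower bound in the spirit of \cite{dFEM}. Our \S 2 is a
relative form of his idea, in which the colength is replaced by the
number of generators of a module over a discrete valuation ring.
Lemma 2.4 is a form of the known relation between Jacobians and arc
spaces \cite{dFEI}. The use of boundedness of Fano varieties to
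produce a gap for pseudoeffective thresholds follows \cite{DC}.

Degeneration methods now prove stable non-rationality of very general
hypersurfaces of every degree at least four \cite{Hot,BBPZ}. They do
not describe the Mori structures, and they do not apply to every
member of a family.

\section{Thresholds and superrigidity}

In Subsection 1.1 we describe the fibres of $\pi$. In Subsection 1.2
we state the key Theorem 1.1, and in Subsection 1.3 we deduce the
main results from it. Throughout, $M\geqslant\max\{10k,m+5\}$.
\vspace{0.3cm}

{\bf 1.1. The fibres.} Non-singularity of $V$ limits the dimension of
the singular set of a fibre, although not its multiplicity.

{\bf Lemma 1.1.} {\it Every fibre of $\pi$ is a normal irreducible
complete intersection of dimension $M$, whose singular set has
dimension at most $m-1$. The systems $|L_i|$ are free, and
$\mathop{\rm Pic}V={\mathbb Z}H\oplus\pi^*\mathop{\rm Pic}S$.}

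{\bf Proof.} Let $F$ be a fibre and $s_1,\dots,s_m$ local parameters
at its image. In the projectivization of $\bigoplus{\cal O}_F(d_i)$
consider the closed set of pairs $(x,\lambda)$ at which
$\sum\lambda_i\,df_i$ vanishes in the directions of $\PP$. The $m$
expressions $\sum_i\lambda_i\,\partial f_i/\partial s_j$ are sections
of the ample tautological bundle. They have no common zero on this
set, because $df_1,\dots,df_k$ are independent along $V$. So the set
has dimension at most $m-1$.

All components of $F$ have dimension at least $M$. Hence $F$ is a
complete intersection, non-singular in codimension 1, and so it is
normal and irreducible. In particular no $f_i$ vanishes identically
over a point of $S$, so $|L_i|$ is free. The last claim follows from
the Lefschetz theorem for the generic fibre. Q.E.D.

We use the following theorem of Zhuang \cite{Zh}.

(Z) {\it A non-singular Fano complete intersection $F$ of index $1$,
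codimension $k$ and dimension at least $10k$ is birationally
superrigid. Equivalently, $(F,\frac1n\Sigma_F)$ is canonical for
every mobile system} $\Sigma_F\subset|nH|$.\vspace{0.3cm}

{\bf 1.2. The adjoint class.} For a mobile system $\Sigma$ on $V$
define $n=n(\Sigma)\geqslant 0$ by $\Sigma|_F\subset|nH|$, where $F$ is
a general fibre. Let $\widetilde V\to V$ be a resolution on which the
strict transform $\widetilde\Sigma$ is free. For $c\geqslant 0$,
pseudoeffectivity of $K_{\widetilde V}+c\widetilde\Sigma$ does not
depend on the resolution. Restriction to a very general fibre shows
that it forces $cn\geqslant 1$.

{\bf Theorem 1.1.} {\it In the setting of Theorem 0.1 or 0.2, assume
that the $K$-condition holds or that $K_S+L$ is big. Then
$K_{\widetilde V}+\frac1n\widetilde\Sigma$ is pseudoeffective for every
mobile system $\Sigma$ with $n=n(\Sigma)\geqslant 1$.}

{\bf Proof} occupies \S\S 2 and 3.\vspace{0.3cm}

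{\bf 1.3. Deduction of the main results.}

{\bf Proposition 1.1.} {\it The conclusion of Theorem 1.1 implies that
all birational maps onto fibrations with uniruled general fibre are
fibre-wise, and that $V/S$ is birationally superrigid.}

{\bf Proof.} Let $\chi\colon V\dashrightarrow V'$ be birational, where
$\pi'\colon V'\to S'$ has uniruled general fibre. If $\dim S'>0$, let
$\Sigma$ come from a very ample system on $S'$. No class
$K_{\widetilde V}+c\widetilde\Sigma$ is pseudoeffective, so
$n(\Sigma)=0$. Thus $\chi$ is fibre-wise and gives $\beta\colon
S\dashrightarrow S'$. If $S'$ is a point, this is trivially true.

Now let $V'/S'$ be a Mori fibre space, and suppose that $\dim
S'<\dim S$. Let $\Lambda'$ be the strict transform on $V'$ of a very
ample system on $S$. It is non-zero on a general fibre of $\pi'$,
hence $\pi'$-ample. Since $V'$ is terminal, for a small rational
$\delta>0$ the pair $(V',\delta\Lambda')$ is canonical and
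$-K_{V'}-\delta\Lambda'$ is $\pi'$-ample. Choose an ample divisor $A'$
on $S'$ and an integer $q$ for which
$$
\Sigma'=|q(-K_{V'}-\delta\Lambda'+A')|
$$
is very ample, and let $\Sigma$ be its strict transform on $V$.

On a common resolution the class
$K_{\widetilde V}+\frac1q\widetilde\Sigma+\delta\widetilde\Lambda$ is
pseudoeffective. Its last summand is trivial on a general fibre over
$S$, so $n(\Sigma)\geqslant q$. By Theorem 1.1 the class
$K_{\widetilde V}+\frac1q\widetilde\Sigma$ is pseudoeffective. But its
image $A'-\delta\Lambda'$ on $V'$ is negative on the fibres of $\pi'$,
a contradiction.

So $\dim S'=\dim S$, and $\beta$ is birational because the general
fibre of $\pi'$ is irreducible. The two generic fibres are birational
terminal ${\mathbb Q}$-factorial Fano varieties of Picard number 1 over
${\mathbb C}(S)$. By (Z) and the Noether-Fano inequality, the map
between them is an isomorphism. Q.E.D.

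{\bf Proposition 1.2.} {\it If $V/S$ is birationally superrigid, it
satisfies the $K$-condition.}

{\bf Proof.} Suppose that $\Sigma\subset|-nK_V+\pi^*Y|$ is mobile and
$Y$ is not pseudoeffective. Then $K_{\widetilde V}+c\widetilde\Sigma$ is
not pseudoeffective for some rational $c>1/n$. Represent
$c\widetilde\Sigma$ by general members with coefficients less than
$\frac12$. The resulting pair is terminal, and it stays terminal in
the minimal model program, as mobile divisors are not contracted. By
\cite[Corollary 1.3.3]{BCHM} we reach a Mori fibre space on whose
fibres $K+c\Sigma$ is negative. Superrigidity identifies its generic
fibre with that of $\pi$, where $K+c\Sigma\equiv(cn-1)H$ is ample.
This is a contradiction. Q.E.D.

Applied to the system $|H|$, the $K$-condition shows that $K_S+L$ is
pseudoeffective. Therefore Theorem 1.1 and the two propositions give
(i)--(iii). For the numerical claims of Theorem 0.2 only the case
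$l=m+1$, $m>k$ remains. There $-K_V=H$, and the fibres of $V\to\PP$
have positive dimension. So $V$ is covered by curves with $H\cdot C=0$
that are not contracted by $\pi$, and the $K$-condition follows.

\section{The local inequality}

In Subsection 2.1 we modify the base and state Theorem 2.1. In
Subsection 2.2 we estimate a multiplier ideal outside a subset of
small dimension in the fibre. In Subsection 2.3 that subset is made
finite by enlarging the base. The proof is completed in Subsection
2.4.\vspace{0.3cm}

{\bf 2.1. Modification of the base.} It suffices to prove Theorem 1.1
for a general pencil in $\Sigma$, since this can only decrease the
class $\widetilde\Sigma$. So let
$$
\Sigma\subset|n(H+\pi^*B)|,\qquad n\geqslant 1,
$$
be a mobile pencil, where $B$ is a ${\mathbb Q}$-divisor on $S$. For a
birational morphism $\sigma\colon S^+\to S$ with $S^+$ non-singular
and projective, put
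$$
V^+=V\times_SS^+,\qquad R=K_{S^+}-\sigma^*K_S=\sum a_TT .
$$
Sums over $T$ run over the prime divisors of $S^+$. By Lemma 1.1 the
variety $V^+$ is normal and Gorenstein, and $K_{V^+}=K_V+R$. It need
not have canonical singularities. Its projection to $S^+$ is again
denoted by $\pi$. We choose $\sigma$ with the following two
properties, which persist under further blow ups.

(a) The pull back of $\Sigma$ is $\Sigma^++n\sum b_T\pi^*T$, and the
base set of $\Sigma^+$ contains no fibre.

(b) The closure in $V^+$ of the base set of $\Sigma$ on the generic
fibre has all its fibres of dimension $M-2$.

For (a), view two generators of $\Sigma$ as sections of the vector
bundle $\pi_*{\cal O}_V(nH+nB)$ and principalize the ideal of their
coefficients. For (b), use flattening. Since $\Sigma$ is mobile,
$b_T=0$ unless $T$ is $\sigma$-exceptional.

The self-intersection of $\Sigma^+$ is a cycle $Z^h+\sum Z_T$ of
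codimension 2. The components of $Z^h$ cover $S^+$. By (a) every other
component covers a divisor, and $Z_T$ collects those covering $T$. Put
$d=d_1\cdots d_k$, and write the degree of a general fibre of $Z_T\to
T$ as $n^2d\,y_T$. Set
$$
N=B-\sum b_TT,\qquad \Gamma=\sum y_TT,\qquad h=\sum_{i=1}^k\frac{L_i}{d_i}.
$$

{\bf Lemma 2.1.} {\it The classes $N+h$ and $2N+h-\Gamma$ are
semi-ample.}

{\bf Proof.} We have $\Sigma^+\subset|n(H+N)|$, $\pi_*H^M=d$ and
$\pi_*H^{M+1}=dh$. Hence for $D\in\Sigma^+$
$$
\pi_*(D\cdot H^M)=nd(N+h),\qquad
\pi_*(Z^h\cdot H^{M-1})=n^2d(2N+h-\Gamma).
$$
Fix a point of $S^+$. By (a) and (b), for general $D$ and general
hyperplanes, the left hand sides are effective divisors that miss this
point. Q.E.D.

Fix a rational number $0<\eps\leqslant\frac16$ and put $s=m+2k$,
$\theta=k+\lceil 2/\eps\rceil$. Assume that
\begin{equation}\label{large}
M\geqslant s+\frac4\eps,\qquad
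2^{\lfloor(M+k-s)/\theta\rfloor}>\binom{M+k+1}{s+1}.
\end{equation}
This holds once $M$ exceeds a bound of order $\theta s\log(\theta s)$.

{\bf Theorem 2.1.} {\it Let $E$ be a prime divisor over $V$ whose centre
on $S^+$ is a divisor $T$. Then}
$$
\frac1n\ord_E\Sigma^+\leqslant a(E,V^+)+
\bigl(\lfloor\eps(y_T+1)\rfloor+\eps a_T\bigr)\ord_E\pi^*T .
$$

In the rest of this section $t$ is a local equation of $T$, and
$$
y=y_T,\quad j=\lfloor\eps(y+1)\rfloor,\quad \tau=\ord_Et,\quad
\nu=\tfrac1n\ord_E\Sigma^+ .
$$
The log discrepancies of $E$ over $V$ and $V^+$ are denoted by $A$ and
$A^+=A-a_T\tau$. We argue by contradiction and assume that
\begin{equation}\label{contra}
\nu>A^+-1+(j+\eps a_T)\tau .
\end{equation}
\vspace{0.1cm}

{\bf 2.2. Good points.} Let $\Omega$ be an algebraic closure of the
function field of $E$. Let $F$ be the generic fibre of $V^+$ over $T$,
with scalars extended to $\Omega$. The centre of $E$ gives a point
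$p\in F(\Omega)$. On $F$ we have three cycles: the restriction $D_F$ of
a general member of $\Sigma^+$, the restriction $Z^h_F$ of $Z^h$, and
the divisor $Z^v$ defined by $Z_T$. Their degrees are $nd$, $n^2d$ and
$n^2yd$. Call a point $o\in F$ {\it good} if it is non-singular and
$$
\mult_oD_F\leqslant n,\qquad \mult_oZ^h_F\leqslant n^2,\qquad
\mult_oZ^v\leqslant n^2y .
$$
The other points are {\it bad}.

{\bf Lemma 2.2.} {\it The set of bad points has dimension less than $s$.
The point $p$ is bad, and $A\geqslant 4/\eps$.}

{\bf Proof.} We use the following bound \cite[Proposition 2.1]{Suz},
see also \cite{P06}. On a non-singular complete intersection of
codimension $k$, an effective cycle of codimension $i\in\{1,2\}$ that
is numerically equivalent to $cH^i$ has multiplicity at most $c$ along
every subvariety of dimension at least $ik$. The section of $F$ by $m$
general hyperplanes is non-singular of dimension at least 5. By the
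Lefschetz theorem, the classes of our three cycles on it are determined
by their degrees. This gives the first claim.

If $p$ were good, $(F,\frac1nD_F)$ would be log canonical at $p$.
Inversion of adjunction would give $\nu\leqslant A^+-\tau$, against
(\ref{contra}). So $p$ is bad. If $F$ is non-singular at $p$, then
$V^+$ is non-singular at the generic point of the centre of $E$, and
$A\geqslant A^+\geqslant M-s$. Otherwise the centre of $E$ on the
non-singular variety $V$ consists of singular points of fibres, and
$A\geqslant M-m+1$. Now apply (\ref{large}). Q.E.D.

The next lemma will be applied after a change of the base, so we state
it in its own notation.

{\bf Lemma 2.3.} {\it Let $W$ be a non-singular variety, $W_0=\{u=0\}$
a non-singular divisor and $o\in W_0$ a point, not necessarily closed.
Let $\Xi$ be a mobile pencil with self-intersection $Z'+Z''$, where $Z''$
is the part supported in $W_0$. Assume that
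$$
\mult_o(D|_{W_0})\leqslant n\ \mbox{ for some }D\in\Xi,\qquad
\mult_oZ'\leqslant n^2,\qquad \mult_oZ''\leqslant n^2z .
$$
Then $u^i$ lies in the multiplier ideal
${\cal J}(W,\frac{1+\eps}{n}\Xi)$ at $o$ for every integer $i\geqslant 0$
with $i+1>\eps(z+1)$.}

{\bf Proof.} Take a prime divisor $G$ over $W$ whose centre contains
$o$. Put $a=a(G,W)$, $e=\ord_Gu$ and $x=\frac1n\ord_G\Xi$. We have to
show that
\begin{equation}\label{klt}
(1+\eps)x<a+1+ie .
\end{equation}
We may assume that $G$ is exceptional. By inversion of adjunction,
$x\leqslant a+1-e$.

We now count multiplicities as in \cite[Chapter 2]{P13}. Blow up the
successive centres $B_0,\dots,B_{c-1}$ of $G$ until it becomes a
divisor. The first $c_0$ centres have codimension at least 3, and the
others have codimension 2. Let $p_1\geqslant\dots\geqslant p_c$ be the
numbers of paths from the top vertex in the graph of this resolution.
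Let $\nu_\alpha$ and $m_\alpha$ be the multiplicities along
$B_{\alpha-1}$ of the strict transforms of $\Xi$ and of $Z'+Z''$. Put
$P_0=\sum_{\alpha\leqslant c_0}p_\alpha$ and
$P_1=\sum_{\alpha>c_0}p_\alpha$. Then $nx=\sum p_\alpha\nu_\alpha$,
$a\geqslant 2P_0+P_1$, and
$$
\sum_{\alpha=1}^c p_\alpha\nu_\alpha^2\leqslant
\sum_{\alpha=1}^{c_0}p_\alpha m_\alpha\quad\mbox{if }c_0\geqslant 1,
\qquad
\sum_{\alpha=1}^c\nu_\alpha^2\leqslant m_1\quad\mbox{if }c_0=0 .
$$

Let $c_0\geqslant 1$. The cycle $Z''$ contributes to $m_\alpha$ only
when $B_{\alpha-1}$ lies on the strict transform of $W_0$, and the
corresponding $p_\alpha$ add up to at most $e$. Multiplicities do not
increase along the resolution. So the Cauchy-Schwarz inequality gives
$x^2\leqslant(P_0+P_1)(P_0+ze)$, whence
\begin{equation}\label{quad}
2x\leqslant a+ze .
\end{equation}
If $c_0=0$ and $e>0$, then $B_0\subset W_0$, so $m_1\leqslant n^2z$ and
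$p_1\leqslant e$. Thus $x^2\leqslant aze$, and (\ref{quad}) holds again.
In both cases
$$
(1+\eps)x\leqslant(1-\eps)(a+1-e)+\eps(a+ze)
<a+1+(\eps(z+1)-1)e,
$$
which implies (\ref{klt}).

Finally, let $c_0=0$ and $e=0$. Then $m_1\leqslant n^2$, so
$x^2\leqslant ap_1$. The ideal of $B_0$ has order $p_1$ along $G$ and
log canonical threshold 2 at the generic point of $B_0$, so
$2p_1\leqslant a+1$. Hence $x<(a+1)/\sqrt2$, and (\ref{klt}) follows.
Q.E.D.\vspace{0.3cm}

{\bf 2.3. Enlarging the base.} We want to cut $F$ by $s$ hyperplanes
through $p$ without losing the valuation $\ord_E$. To do so, we move $s$
of the fibre coordinates into the base.

Let $\Pi\subset\PP$ be a general linear subspace of codimension $s+1$,
defined over ${\mathbb C}$. Complex points are dense in the Grassmannian
over $\Omega$. So $\Lambda=\langle\Pi,p\rangle$ is a general subspace
of codimension $s$ through $p$. It meets $F$ and the three cycles
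properly, and it contains no bad point except $p$. The section
$F^\sharp=F\cap\Lambda$ is non-singular outside $p$.

Moreover, intersection with $\Lambda$ preserves the multiplicities of
the three cycles outside a finite set. Indeed, let $X$ be one of their
components, of dimension $e>s$, and let $o\in X\setminus\{p\}$. Consider
$s$-tuples of linear forms vanishing at $p$. Vanishing at $o$ imposes $s$
conditions. For the multiplicity at $o$ to increase, one of the forms
must vanish on a component of the section of the tangent cone by the
preceding forms. That component has dimension at least $e-s+1$, so this
imposes at least $e-s$ further conditions. As $o$ moves in dimension
$e$, a general tuple has finitely many such points.

Projection from $\Pi$ gives a dominant map
$V^+\dashrightarrow S^+\times\PP^s$, regular and flat at the generic
point of the centre of $E$. The restriction of $\ord_E$ to the smaller
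function field is a multiple of $\ord_{T^\sharp}$, where $T^\sharp$ is a
prime divisor on a non-singular model $S^\sharp\to S^+\times\PP^s$. Let
${\cal O}$ be the local ring of $T^\sharp$, let $u$ be its uniformizer,
and put
$$
r=\ord_{T^\sharp}t,\qquad \tau^\sharp=\ord_Eu=\tau/r .
$$
The fibres of the projection are linear sections of the fibres of $\pi$.
Over ${\cal O}$ they form a flat complete intersection
$V^\sharp\subset\PP^{M+k-s}_{\cal O}$ with geometric special fibre
$F^\sharp$. It is normal and Gorenstein, its function field is
${\mathbb C}(V)$, and $K_{V^\sharp}\sim(s-1)H$.

The pair $(S^+\times\PP^s,T\times\PP^s)$ is log canonical over the
generic point of $T$. So the discrepancy of $T^\sharp$ over
$S^+\times\PP^s$ is at least $r-1$. The relative canonical class
commutes with base change. Hence the log discrepancy $A^\sharp$ of $E$
over $V^\sharp$ is at most $A^+-(r-1)\tau^\sharp$. With $i=r(j+1)-1$ this
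reads
\begin{equation}\label{discr}
A^\sharp+i\tau^\sharp\leqslant A^++j\tau .
\end{equation}

Let $\Sigma^\sharp$ be the pull back of $\Sigma^+$ to $V^\sharp$. Since
$\Lambda$ meets the three cycles properly, $\Sigma^\sharp$ is mobile. Away
from $p$ its self-intersection is the pull back of $Z^h+Z_T$. The
horizontal part cuts $Z^h_F\cdot\Lambda$ on $F^\sharp$, and the vertical
part is $r(Z^v\cdot\Lambda)$. Also $i+1>\eps(ry+1)$. So Lemma 2.3 applies,
with $z=ry$, at all but finitely many points of the special fibre. Put
$$
{\cal J}={\cal J}\Bigl(V^\sharp,\frac{1+\eps}{n}\Sigma^\sharp\Bigr),
\qquad {\mathfrak a}=({\cal J}:u^i).
$$
We have shown that {\it the subscheme defined by ${\mathfrak a}$ is finite
over ${\cal O}$.}\vspace{0.3cm}

{\bf 2.4. Counting generators.} Let $g$ be the minimal number of
generators of the ${\cal O}$-module
$H^0({\cal O}_{V^\sharp}/{\mathfrak a})$. By Nakayama's lemma, $g$ is the
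dimension of ${\cal O}_{V^\sharp}/({\mathfrak a},u)$ over the residue field
of ${\cal O}$.

The class $(s+1)H-K_{V^\sharp}-(1+\eps)H$ is ample. By the relative Nadel
vanishing theorem \cite[Chapter 9]{Laz}, $H^1({\cal J}(s+1))=0$. Therefore
the forms of degree $s+1$ generate the ${\cal O}$-module
$H^0(({\cal O}_{V^\sharp}/{\cal J})(s+1))$. Multiplication by $u^i$ embeds
${\cal O}_{V^\sharp}/{\mathfrak a}$ into ${\cal O}_{V^\sharp}/{\cal J}$, and
line bundles on a scheme finite over ${\cal O}$ are trivial. Over a discrete
valuation ring a submodule needs no more generators than the module
itself. Hence
\begin{equation}\label{upper}
g\leqslant\binom{M+k+1}{s+1}.
\end{equation}

For the lower bound put $\mu=\ord_E{\mathfrak a}$. The definition of
${\cal J}$, together with (\ref{discr}), (\ref{contra}) and Lemma 2.2,
gives
\begin{equation}\label{mu}
\mu>(1+\eps)\nu-A^+-j\tau>\eps(A^++a_T\tau)-1-\eps
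=\eps A-1-\eps\geqslant\frac{\eps A}{2}.
\end{equation}
Spread $V^\sharp$ and ${\mathfrak a}$ out over a neighbourhood of the generic
point of $T^\sharp$. Let $X^\sharp$ be the ambient $\PP^{M+k-s}$-bundle. It
is non-singular of dimension $\dim V+k$ and maps to $S\times\PP$. Let
$\widehat{\mathfrak a}\subset{\cal O}_{X^\sharp}$ be the inverse image of
${\mathfrak a}$, and let $o\in X^\sharp$ be the image of a general point of
$E$.

{\bf Lemma 2.4.} {\it We have
$\mathop{\rm lct}_o\widehat{\mathfrak a}\leqslant k+A/\mu$.}

{\bf Proof.} Let $U$ be a small neighbourhood of that point of $E$ on a
non-singular model. Let $z$ be an equation of $E$, and $\gamma\colon U\to
X^\sharp$ the natural map. Local coordinates on the non-singular variety $V$
are restrictions of functions on $S\times\PP$, so they come from $X^\sharp$.
Their Jacobian on $U$ has order $A-1$ along $E$. By the Cauchy-Binet formula,
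some $\dim V$ of the local coordinates on $X^\sharp$ at $o$ have a Jacobian
of order at most $A-1$.

Add $z^\mu\lambda_1,\dots,z^\mu\lambda_k$ to the remaining $k$ coordinates of
$\gamma$. This gives a map $U\times({\mathbb C}^k,0)\to X^\sharp$ between
manifolds of equal dimension. Its Jacobian has order at most $A-1+k\mu$ along
$\{z=0\}$. The map agrees with $\gamma$ modulo $z^\mu$, so it pulls
$\widehat{\mathfrak a}$ back into $(z^\mu)$. By the change of variables formula,
$\mathop{\rm lct}_o\widehat{\mathfrak a}\leqslant(A+k\mu)/\mu$. Q.E.D.

Let ${\mathfrak b}$ be the restriction of $\widehat{\mathfrak a}$ to the fibre
$\PP^{M+k-s}$ through $o$. This fibre lies over a general point of
$T^\sharp$, so the colength of ${\mathfrak b}$ at $o$ is at most $g$.
Restriction does not increase the log canonical threshold. So
$\mathop{\rm lct}_o{\mathfrak b}<\theta$ by (\ref{mu}) and Lemma 2.4.

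As in \cite{dFEM,Zh}, degenerate ${\mathfrak b}$ to a monomial ideal. This
keeps the colength and does not increase the threshold. By Howald's formula
\cite[Section 9.3]{Laz}, the $M+k-s$ variables have non-negative weights with
sum less than $\theta$, such that every monomial in the ideal has weight at
least 1. The $\lfloor(M+k-s)/\theta\rfloor$ lightest variables have total
weight less than 1. So no square-free monomial in them lies in the ideal, and
$$
g\geqslant 2^{\lfloor(M+k-s)/\theta\rfloor}.
$$
This contradicts (\ref{large}) and (\ref{upper}). Q.E.D. for Theorem 2.1.

\section{Curves on the base}

In this section we prove Theorem 1.1. In Subsection 3.1 it is reduced to the
pseudoeffectivity of a class $P$ on $S^+$. In Subsection 3.2 we apply the
minimal model program to $P$. Subsection 3.3 treats an arbitrary base, and
Subsection 3.4 treats $\PP^m$.\vspace{0.3cm}

{\bf 3.1. The class $P$.} Put $\kappa=K_S+L$, so that
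$K_V+\frac1n\Sigma\equiv\kappa+B$. By the hypothesis of Theorem 1.1,
\begin{equation}\label{hyp}
\mbox{either $\kappa$ is big, or both $\kappa$ and $\kappa+B$ are
pseudoeffective.}
\end{equation}
Let $\Delta=\sum 2\eps y_TT$, the sum being taken over the divisors $T$ that
are not $\sigma$-exceptional and satisfy $\eps y_T\leqslant\frac14$. These
divisors and their coefficients do not depend on $\sigma$. For every $T$,
\begin{equation}\label{floor}
\mbox{the coefficient of $T$ in $2\eps\Gamma-\Delta$ is at least
$\lfloor\eps(y_T+1)\rfloor$.}
\end{equation}
Indeed, the integral part is zero if $\eps y_T\leqslant\frac14$, and otherwise
$y_T>1$.

Fix the resolution $\widetilde V$. Blowing up $S^+$ further, we arrange that
$\Delta$ has simple normal crossings, and that the centre on $S^+$ of each
prime divisor of $\widetilde V$ is a divisor or the whole of $S^+$. The latter
is a condition on the finitely many exceptional divisors only. Define
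$$
P=(1-\eps)(K_{S^+}+L)+N-2\eps\Gamma+\Delta .
$$

{\bf Proposition 3.1.} {\it If $P$ is pseudoeffective, then so is
$K_{\widetilde V}+\frac1n\widetilde\Sigma$.}

{\bf Proof.} Put $\Phi=(1-\eps)R-\sum b_TT-2\eps\Gamma+\Delta$. The class
$\kappa+B+\Phi=P+\eps\kappa$ is pseudoeffective. For every prime divisor
$E\subset\widetilde V$ we have
$$
\ord_E\Phi\leqslant a(E,V)-\tfrac1n\ord_E\Sigma .
$$
If $E$ covers $S^+$, this is (Z). Otherwise it follows from Theorem 2.1 and
(\ref{floor}). Pull $\kappa+B+\Phi$ back to a common resolution of $V^+$ and
$\widetilde V$, and push it forward to $\widetilde V$. The result is
pseudoeffective, and $K_{\widetilde V}+\frac1n\widetilde\Sigma$ exceeds it by an
effective divisor. Q.E.D.

Call a curve on $S^+$ {\it mobile} if it is a general member of a covering
family. Such a curve meets pseudoeffective classes non-negatively. By Lemma
2.1 it satisfies $\Gamma\cdot C\leqslant(2N+h)\cdot C$, and therefore
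\begin{equation}\label{basic}
P\cdot C\geqslant(1-\eps)(K_{S^+}+L)\cdot C+(1-4\eps)N\cdot C-2\eps\,h\cdot C .
\end{equation}
The next lemma deals with the borderline case.

{\bf Lemma 3.1.} {\it If $C$ is a mobile curve with $(K_{S^+}+L)\cdot C=0$ and
$12\eps\,h\cdot C\leqslant 1$, then $P\cdot C\geqslant 0$.}

{\bf Proof.} As $K_{S^+}+L=\kappa+R$, we get $\kappa\cdot C=R\cdot C=0$. So
$\kappa$ is not big, and $C$ meets no exceptional divisor. By (\ref{hyp}),
$N\cdot C=B\cdot C\geqslant 0$. Suppose that $P\cdot C<0$. Then (\ref{basic})
gives $N\cdot C<h\cdot C$, so $\Gamma\cdot C\leqslant 3h\cdot C$. Every $T$ with
$T\cdot C\geqslant 1$ is therefore non-exceptional and has
$\eps y_T\leqslant\frac14$. Hence $(2\eps\Gamma-\Delta)\cdot C=0$ and
$P\cdot C=N\cdot C\geqslant 0$, a contradiction. Q.E.D.\vspace{0.3cm}

{\bf 3.2. A Mori fibration of the base.} From now on assume that $P$ is not
pseudoeffective. Write
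$$
\frac{P}{1-\eps}=K_{S^+}+\frac{\Delta}{1-\eps}+(L-h)+\Theta,
$$
where
$$
(1-\eps)\Theta=\eps h+(1-4\eps)(N+h)+2\eps(2N+h-\Gamma).
$$
By Lemmas 1.1 and 2.1, both $L-h$ and $\Theta$ are semi-ample. Represent them by
general divisors with small coefficients. The coefficients of
$\Delta/(1-\eps)$ are at most $\frac35$. We obtain a pair with simple normal
crossings, all of whose log discrepancies are at least $\frac13$.

By \cite[Corollary 1.3.3]{BCHM}, the minimal model program for this pair gives a
birational contraction $\psi\colon S^+\dashrightarrow S^*$ and an extremal
fibration $S^*\to U$, on whose fibres $\psi_*P$ is negative. Log discrepancies
do not decrease. So a general fibre $G$ is a $\frac13$-log canonical Fano variety
with $1\leqslant\dim G\leqslant m$. The map $\psi^{-1}$ is an open embedding
outside a set of codimension 2. A covering family of curves in the fibres $G$
that avoid this set gives mobile curves $C\subset S^+$ with
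\begin{equation}\label{neg}
P\cdot C<0 .
\end{equation}
\vspace{0.1cm}

{\bf 3.3. An arbitrary base.} By Birkar's theorem \cite[Theorem 1.1]{Bir}, the
$\frac13$-log canonical Fano varieties of dimension at most $m$ form a bounded
family. Take for $C$ a general complete intersection curve in an embedding of $G$
of bounded degree. Then $-K_{S^+}\cdot C\leqslant\omega$, where $\omega\geqslant 2$
depends only on $m$.

Put $\eps=\frac16$. Choose $d(m,k)\geqslant 3\omega$ so large that
$d_1\geqslant d(m,k)$ implies (\ref{large}) and $M\geqslant 10k$. The number
$x=(K_{S^+}+L)\cdot C$ is a non-negative {\it integer}, and
$$
h\cdot C\leqslant\frac{L\cdot C}{3\omega}\leqslant\frac{x+\omega}{3\omega}
\leqslant\frac x6+\frac13 .
$$
Since $N\cdot C\geqslant-h\cdot C$, the inequality (\ref{basic}) gives
$P\cdot C\geqslant\frac56x-h\cdot C$. This is positive if $x\geqslant 1$. If $x=0$,
Lemma 3.1 gives $P\cdot C\geqslant 0$. Both cases contradict (\ref{neg}). This
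proves Theorem 1.1 in the setting of Theorem 0.1. Q.E.D. for Theorem 0.1.
\vspace{0.3cm}

{\bf 3.4. The projective space.} Let $S=\PP^m$, with hyperplane class $\ell$. Put
$$
\eps=\frac{1}{24(m+1)},\qquad x_i=\frac{l_i}{d_i}.
$$
Choose $M(m,k)\geqslant 24k(m+1)$ so that (\ref{large}) holds for all
$M\geqslant M(m,k)$. This can be done with the order of growth stated in Theorem
0.2.

By (\ref{hyp}) we have $l\geqslant m+1$. The degree of $h$ is at most $l/2$. If
$l\geqslant 3(m+1)$, then $K_{S^+}+L-h$ is pseudoeffective, and so is $P$. Hence
$l\leqslant 3m+2$. As $d_k\geqslant M/k$, we get
\begin{equation}\label{small}
x_k\leqslant\tfrac18,\qquad \eps(l+1)\leqslant\tfrac18 .
\end{equation}

We will use a standard consequence of the Kawamata-Viehweg vanishing theorem: if
$\ell$ is free and big on a non-singular projective variety $X$, then
$K_X+(\dim X+1)\ell$ is effective.

Put $q=\lfloor l/2\rfloor$. In Subsection 3.2 represent $L-h$ by general
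hyperplanes. Their coefficients add up to at least $l/2$. Then $K+\frac l2\ell$ is
not pseudoeffective on a resolution of $G$, so $\dim G\geqslant q$. Next, suppose
that some ${\mathbb Q}$-Cartier components of the boundary of a Kawamata log terminal
pair contain a subvariety of codimension $c$. Then their coefficients add up to
less than $c$ \cite[Theorem 18.22]{FA}. So the base set of $\psi_*|\ell|$ has
codimension at least $q+1$.

Put $q_0=\min\{q,k\}$. A general complete intersection $X\subset G$ of very ample
divisors, of dimension $q_0$, misses that base set. Let $C$ be the section of $X$
by $q_0-1$ general members of $\psi_*|\ell|$. It avoids any given set of codimension
2. So it lifts to a mobile curve on $S^+$ that satisfies (\ref{neg}). Its class is
$\ell^{q_0-1}\cdot X^+$, where $X^+$ is the strict transform of $X$. Write
$\deg C=\ell\cdot C>0$.

{\bf Lemma 3.2.} {\it We have $N\cdot C\geqslant-\frac78\deg C$.}

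{\bf Proof.} If $l\leqslant 3$, Lemma 2.1 gives
$N\cdot C\geqslant-\frac12h\cdot C\geqslant-\frac34\deg C$. So let $l\geqslant 4$, that
is, $q\geqslant 2$. Denote by $e_i$ and $e_i'$ the elementary symmetric functions of
$x_1,\dots,x_k$ and of $x_1,\dots,x_{k-1}$. Then $\pi_*H^{M+i}=d\,e_i\ell^i$. A general
member of $\Sigma^+$ does not contain $\pi^{-1}(X^+)$, and $H$ is nef. Therefore
$$
0\leqslant(H+N)\cdot H^{M+q_0-1}\cdot\pi^*X^+
=d\,(e_{q_0}\deg C+e_{q_0-1}N\cdot C).
$$
Now $e_{q_0}/e_{q_0-1}\leqslant x_k+e'_{q_0}/e'_{q_0-1}$. The last fraction is zero if
$q_0=k$. Otherwise $q_0=q$. Since $l_i\geqslant 1$ and $d_i\geqslant 2$,
$$
q\,e'_q=\sum_{I}\Bigl(\prod_{i\in I}x_i\Bigr)\sum_{i\notin I,\ i<k}x_i
\leqslant\frac{l-q}{2}\,e'_{q-1},
$$
where $I$ runs over the subsets of $\{1,\dots,k-1\}$ with $q-1$ elements. So the
fraction is at most $(q+1)/(2q)\leqslant\frac34$. Now apply (\ref{small}). Q.E.D.

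By (\ref{basic}), (\ref{small}) and Lemma 3.2,
$$
0>P\cdot C\geqslant(1-\eps)\bigl((K_{S^+}+L)\cdot C-\deg C\bigr).
$$
Since $K_{S^+}+L=(l-m-1)\ell+R$, it follows that
\begin{equation}\label{last}
l=m+1\qquad\mbox{and}\qquad(K_{S^+}+m\ell)\cdot C<0 .
\end{equation}

We claim that $T\cdot C>0$ for every prime divisor $T$ that is not
$\sigma$-exceptional. Pass to a model on which $T$ is non-singular. There
$K_T+m\ell$ is effective, and its sections extend by the Kawamata-Viehweg theorem.
Pushing forward, we see that $K_{S^+}+T+m\ell$ is effective. The claim now follows
from (\ref{last}).

The claim shows that $U$ is a point and that $\psi$ contracts only
$\sigma$-exceptional divisors. As $S^*$ has Picard number 1, all of them are
contracted. So $C$ meets none of them, and it is numerically proportional to a
general line $C_0$. For this line $(K_{S^+}+L)\cdot C_0=0$ and
$12\eps\,h\cdot C_0\leqslant\frac14$. Lemma 3.1 gives $P\cdot C_0\geqslant 0$, against
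(\ref{neg}). This completes the proof of Theorem 1.1. Q.E.D. for Theorem 0.2.

\end{document}
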